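# Bounds on light spin-dependent neutrino interactions from deuteron breakup at SNO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solar ⁸B neutrinos scattering coherently off xenon have been used to constrain light mediators between neutrinos and quarks. We show that the axial-vector limit can be surpassed at every mediator mass with the neutral-current rate measured by SNO. That rate is usually considered blind to a mediator with equal up- and down-quark couplings. Such a mediator does, however, break up the deuteron through a spin-dipole transition, whose strength is fixed by the asymptotic deuteron wave function. We obtain the resulting limit in closed form. It reads $g_A<2.5\times10^{-4}$ at $m_A=10$ MeV and $g_A<1.1\times10^{-4}$ at 1 MeV. Between 6 and 80 MeV the excluded cross section is about 30–110 times below the reach of the first XENONnT and PandaX-4T data. It is 7–27 times below the reach of the present combination with LZ, and the gain grows as $m_A^{-2}$ at low mass. We also bound the proton and neutron couplings for any value of their ratio. As a by-product, we tighten the limit on a universal tensor mediator using the magnetic moment that it induces.

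**Keywords:** new interactions, light mediators, solar neutrinos, deuteron, CEνNS

## I. Introduction

Dark matter detectors now see solar ⁸B neutrinos through coherent elastic neutrino-nucleus scattering (CEνNS) [1,2]. De Romeri, Papoulias and Ternes [3] turned the first XENONnT and PandaX-4T data into limits on scalar, vector, axial-vector and tensor mediators (see also [4]). When the coupling to charged leptons is independent of the quark coupling, they found their axial-vector limit to be the leading one for $6<m_A<80$ MeV. At larger masses it is comparable to that of COHERENT. The vector limits have since been updated with LZ and newer XENONnT data [5], and a coherent piece of the tensor cross section has been identified [6]. Axial-vector scattering remains suppressed by the nuclear spin, and fluorine targets have been proposed to improve on it [7].

Deuteron breakup is a natural place to look for spin-dependent interactions. SNO data constrain axial contact interactions [8], axions [9] and dark matter [10]. These applications rely on the Gamow–Teller transition, which is isovector. SNO is therefore taken to measure only the difference of the up- and down-quark couplings [8,11], and that difference vanishes for the universal mediator of Ref. [3]. A similar suppression of isoscalar vector currents was exploited in Ref. [12].

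In this paper we compute the leading isoscalar transition, ${}^3S_1\to{}^1P_1$, in the presence of a light axial-vector mediator. Forbidden multipoles are part of Standard Model (SM) calculations of this reaction [13], but to our knowledge they have not been used to constrain such a mediator. The transition is suppressed by a factor of a few times $10^{-3}$, which is milder than the spin suppression in xenon. Moreover, an inelastic reaction stays visible when the four-momentum transfer goes to zero, so the limit does not level off at small mass.

Section II contains the cross sections, and Sec. III the flux averages and the treatment of the data. The limits are given in Sec. IV and summarized in Sec. V. All numbers follow from the formulas and tables shown, without any simulation.

## II. Cross sections

### A. Couplings and CEνNS cross sections

We consider a mediator $X_\mu$ of mass $m_A$ with flavor-universal couplings to neutrinos and no coupling to charged leptons,

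$$
\mathscr L\supset X_\mu\Big[g_\nu\sum_\ell\bar\nu_\ell\gamma^\mu P_L\nu_\ell+\sum_{q=u,d}g_q\,\bar q\gamma^\mu\gamma^5q\Big].\tag{1}
$$

The nucleon couplings are $g_p=\Delta_ug_u+\Delta_dg_d$ and $g_n=\Delta_dg_u+\Delta_ug_d$, with $\Delta_u=0.842$ and $\Delta_d=-0.427$ [14]. Since the neutrino current is conserved, exchange of $X_\mu$ gives the interaction $(\bar\nu\gamma^\mu P_L\nu)\,\bar N\gamma_\mu\gamma^5(c_0+c_1\tau_3)N$, where

$$
c_{0,1}=\frac{y_{0,1}}{Q^2+m_A^2},\qquad y_{0,1}=\tfrac12 g_\nu(g_p\pm g_n).\tag{2}
$$

The universal mediator has $g_u=g_d$ and $g_A^2\equiv g_\nu g_q$, so that $y_0=0.415\,g_A^2$ and $y_1=0$. In the SM the isovector coefficient has magnitude $c_W=1.275\,G_F/\sqrt2=1.05\times10^{-11}\ \mathrm{MeV}^{-2}$.

For a nucleus of mass $m_\mathcal N$ and spin $J$, the SM and axial CEνNS cross sections at small momentum transfer are [15]

$$
\frac{d\sigma_{\rm SM}}{dT}=\frac{G_F^2m_\mathcal N}{4\pi}Q_W^2(1-x),\qquad
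\frac{d\sigma_A}{dT}=\frac{2m_\mathcal N}{3\pi}\frac{J+1}{J}\,(c_pS_p+c_nS_n)^2(1+x).\tag{3}
$$

Here $T$ is the recoil energy, $E$ the neutrino energy, $x=m_\mathcal NT/2E^2$ and $c_{p,n}=c_0\pm c_1$. The weak charge is $Q_W$, and $S_{p,n}$ are the proton and neutron spin contents.

### B. Deuteron breakup with an axial-vector mediator

In $\nu d\to\nu np$, let $\omega$ be the energy transfer, $E'=E-\omega$, and $\theta$ the scattering angle. We define $t=(1-\cos\theta)/2$ and $X=4EE'$, so that $Q^2=Xt$ and $|\mathbf q|^2=\omega^2+Xt$. For a nuclear current $A^\mu$ with coefficient $c$,

$$
d\sigma=\frac{c^2E'^2}{2\pi}\,dt\;\overline{\sum_f}\,\big|l_\mu\langle f|A^\mu|d\rangle\big|^2 .\tag{4}
$$

The neutrino current is normalized to $|l^0|^2=2(1-t)$ and $|\mathbf l|^2=2(1+t)$, and it obeys $\mathbf l\cdot\mathbf q=\omega l^0$.

Isovector and isoscalar currents lead to final states of different isospin, so their rates $\sigma_1$ and $\sigma_0$ add. The isovector current is the Gamow–Teller operator $\boldsymbol\sigma_p-\boldsymbol\sigma_n$. Its angular distribution, before including the propagator, is $\frac23(1+t)\,dt$.

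The isoscalar spatial current is

$$
A^i=\sigma_p^ie^{i\mathbf q\cdot\mathbf r/2}+\sigma_n^ie^{-i\mathbf q\cdot\mathbf r/2}
=(\sigma_p+\sigma_n)^i+iq^jD^{ij}+\dots,\qquad D^{ij}=\tfrac12(\sigma_p-\sigma_n)^ir^j,\tag{5}
$$

where $\mathbf r$ is the relative coordinate. The first term cannot break up an $S$-wave deuteron, by orthogonality. This is the origin of the supposed blind direction. The second term takes the deuteron to the ${}^1P_1$ continuum.

We decompose $D^{ij}$ into its trace, antisymmetric and symmetric traceless parts, of rank 0, 1 and 2. By the Wigner–Eckart theorem, different ranks do not interfere on an unpolarized target. The axial charge, $A^0\simeq(\boldsymbol\sigma_p-\boldsymbol\sigma_n)\cdot\mathbf p/M$ with $M$ the nucleon mass, enters at this order only in rank 0. We discard rank 0 and all other final states. This can only lower the rate, and it removes the operator most sensitive to short distances. Projecting $l^iq^j$ on the other two ranks gives

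$$
\overline{\sum_f}\,|l_\mu A^\mu|^2\ \ge\ \Big[\frac{S_1}{2}\big(|\mathbf l|^2|\mathbf q|^2-|\mathbf l\cdot\mathbf q|^2\big)+S_2\Big(\frac12|\mathbf l|^2|\mathbf q|^2+\frac16|\mathbf l\cdot\mathbf q|^2\Big)\Big]d\omega,\tag{6}
$$

where $S_J(\omega)$ is the strength per component of rank $J$.

For an $S$-wave deuteron, spin and space factorize. Each component of $\boldsymbol\sigma_p-\boldsymbol\sigma_n$ has triplet-to-singlet strength $4/3$. Each component of $\mathbf r/2$ has strength $\rho/12$, where $\rho(\omega)\,d\omega=\sum_f|\langle f|\mathbf r|d\rangle|^2$. Hence $S_1=S_2=\rho/9$.

At these energies $\rho$ is set by the tail of the wave function, $\tilde\psi(k)=\sqrt{8\pi\gamma Z}/(k^2+\gamma^2)$. Here $\gamma^2=MB=2089\ \mathrm{MeV}^2$, $B=2.2246$ MeV is the binding energy and $Z=1.69$ is the asymptotic normalization [16]. With $\kappa=k/\gamma$ and $\omega=B(1+\kappa^2)$,

$$
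\rho\,d\omega=|\nabla_k\tilde\psi|^2\frac{d^3k}{(2\pi)^3}=\frac{16Z}{\pi\gamma^2}\,f(\kappa)\,d\kappa,\qquad f=\frac{\kappa^4}{(1+\kappa^2)^4}.\tag{7}
$$

The same function gives the Bethe–Peierls photodisintegration cross section, $\sigma_{E1}=\pi^2\alpha\,\omega\rho/3$ [16]. Its integral is $Z/2\gamma^2=15.8\ \mathrm{fm}^2$, close to the measured $\langle r^2\rangle\simeq15.6\ \mathrm{fm}^2$.

Combining Eqs. (4), (6) and (7), we find

$$
\frac{d^2\sigma_0}{d\omega\,dt}\ \ge\ \xi\,\frac{y_0^2}{18\pi}\,\frac{E'^2\rho(\omega)\,W}{(m_A^2+Xt)^2},\qquad
W=\frac43\omega^2(1+2t)+2Xt(1+t),\tag{8}
$$

where $\xi=1$ at leading order. The weight $W$ does not vanish at $t=0$, because the axial current is not conserved. This is the behavior described by Adler's theorem [17], and it makes the cross section grow as $m_A^{-2}$ for a light mediator.

The factor $\xi$ allows for nuclear corrections. We evaluate them for the typical values $\omega\simeq4$–5 MeV and $|\mathbf q|^2\lesssim230\ \mathrm{MeV}^2$.

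1. *D state.* After the spin flip, a deuteron of polarization $\mathbf e$ has the wave function $u\,\mathbf e+(w/\sqrt2)[\mathbf e-3\hat{\mathbf r}(\hat{\mathbf r}\cdot\mathbf e)]$, with $u$ and $w$ the $S$ and $D$ waves. Let $d$ be the ratio of their radial dipole integrals. Projection on a $P$ wave with Cartesian index $n$ gives
$$
D^{ij}\propto\delta^{nj}e^i+\frac{d}{5\sqrt2}\big(2\delta^{nj}e^i-3\delta^{ni}e^j-3\delta^{ij}e^n\big).
$$
Thus $S_1$ is multiplied by $(1+d/\sqrt2)^2$ and $S_2$ by $(1-d/5\sqrt2)^2$. The asymptotic wave functions give $d\simeq0.0256\,(1+3\omega/2B)\simeq0.11$. We ignore the increase of $S_1$ and keep the 3% decrease of $S_2$.

2. *Final-state interaction.* A phase-shifted $P$ wave multiplies the radial integral by $1+\tan\delta_P\,(1+3\kappa^2)/2\kappa^3$. The ${}^1P_1$ phase shifts are $-0.19^\circ$, $-1.49^\circ$ and $-3.04^\circ$ at $\omega=2.7$, 4.7 and 7.2 MeV [18]. They lower the strength by 5%, 9% and 12%, and we take 10%.

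3. *Retardation and recoil.* Keeping the exponentials in Eq. (5) divides the amplitude by $(1+|\mathbf q|^2/4M\omega)^2-(\mathbf k\cdot\mathbf q/M\omega)^2$. The loss in strength is at most about $|\mathbf q|^2/M\omega\simeq6\%$. The recoil energy $|\mathbf q|^2/4M$ costs a further 3%.

4. *Other effects.* The SM feeds the ${}^1P_1$ channel mainly through the strange axial charge, at about $10^{-5}$ of the total rate. By the Cauchy–Schwarz inequality, its interference is at most 2% of a signal at our limit. We allow another 3% for short-range effects and the shape of the ⁸B spectrum.

The product of these reductions is 0.76, and we adopt $\xi=0.75$. The limit on $g_A$ scales only as $\xi^{-1/4}$.

### C. Tensor mediator

Following Ref. [6], the universal tensor interaction is $G_T(\bar\nu\sigma^{\mu\nu}\nu)(\bar u\sigma_{\mu\nu}u+\bar d\sigma_{\mu\nu}d)$, with $G_T=g_T^2/(Q^2+m_T^2)$. That work finds that the magnetic moment induced by quark loops cancels for universal couplings.

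There is also a nonperturbative contribution, derived for contact interactions in Ref. [19], and it does not cancel. In a weak electromagnetic field, $\langle\bar q\sigma_{\mu\nu}q\rangle=eQ_qf_\gamma F_{\mu\nu}$. Lattice QCD gives $|f_\gamma|\simeq40$–45 MeV for both light quarks at a scale of 2 GeV [20]. Using $Q_u+Q_d=1/3$ and the lower value, and matching to $\frac12\mu_\nu\bar\nu\sigma^{\mu\nu}\nu F_{\mu\nu}$, we obtain

$$
\frac{|\mu_\nu|}{\mu_B}=\frac43m_e|f_\gamma|\,G_T=27\ \mathrm{MeV}^2\times\frac{g_T^2}{Q^2+m_T^2}.\tag{9}
$$

## III. Statistical analysis

### A. Flux-averaged cross sections

We use the normalized ⁸B spectrum $\lambda(E)=N_0E^2(E_0-E)^{11/4}$, with $E_0=15.1$ MeV and $N_0=8.516\times10^{-6}$ in MeV units [21]. We write $\langle h\rangle=\int dE\,\lambda\int d\omega\,\rho\,E'^2h$, and define

$$
a=\tfrac43\langle\omega^2\rangle,\qquad b=\tfrac53\langle X\rangle,\qquad
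\mu_a^2=\frac{\langle\omega^2X\rangle}{\langle\omega^2\rangle},\qquad
\mu_b^2=\frac{7}{10}\frac{\langle X^2\rangle}{\langle X\rangle}.\tag{10}
$$

The three terms of $W$ can be bounded separately with Jensen's inequality.

- The term $\frac43\omega^2$ integrates over $t$ to $\frac43\omega^2/[m_A^2(m_A^2+X)]$, which is convex in $X$. It contributes at least $a/[m_A^2(m_A^2+\mu_a^2)]$.
- The term $\frac83\omega^2t$ has total weight $a$ and mean $Q^2$ equal to $\frac23\mu_a^2$. The squared propagator is convex in $Q^2$, so it contributes at least $a/(m_A^2+\frac23\mu_a^2)^2$.
- The term $2Xt(1+t)$ has total weight $b$ and mean $Q^2$ equal to $\mu_b^2$. It contributes at least $b/(m_A^2+\mu_b^2)^2$.

The energy integrals are sums of beta functions. With $L=E_0-\omega$,

$$
H_{jn}(\omega)\equiv\int_\omega^{E_0}\!dE\,\lambda\,E^jE'^n
=N_0L^{n+15/4}\sum_{i=0}^{j+2}\binom{j+2}{i}\omega^{j+2-i}L^i\,\mathrm B\!\left(n+i+1,\tfrac{15}{4}\right).\tag{11}
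$$

The remaining integrand is smooth and even in $\kappa$, and it vanishes with a high power at the end point. The trapezoidal rule with step 0.3 is therefore accurate to well below 1%. Table I lists the terms.

**Table I.** Ingredients of the flux averages, in MeV units.

| $\kappa$ | $\omega$ | $f$ | $H_{02}$ | $H_{13}$ | $H_{24}$ |
|---|---|---|---|---|---|
| 0.3 | 2.425 | 0.00574 | 25.60 | 1738 | 148000 |
| 0.6 | 3.026 | 0.03788 | 20.75 | 1348 | 109600 |
| 0.9 | 4.027 | 0.06113 | 14.12 | 849 | 63650 |
| 1.2 | 5.428 | 0.05850 | 7.53 | 403 | 26640 |
| 1.5 | 7.230 | 0.04538 | 2.76 | 123.7 | 6770 |
| 1.8 | 9.432 | 0.03248 | 0.514 | 17.3 | 699 |
| 2.1 | 12.04 | 0.02270 | 0.019 | 0.36 | 8 |

The sums are $\sum f\omega^2H_{02}=43.1$, $\sum f\omega^2H_{13}=2407$, $\sum fH_{13}=142.7$ and $\sum fH_{24}=10780$. Each is multiplied by $0.3\times16Z/\pi\gamma^2=1.236\times10^{-3}$. This gives $a=0.0711$, $b=1.176$, $\mu_a^2=223.2$ and $\mu_b^2=211.5$, all in $\mathrm{MeV}^2$.

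Since $\frac23\mu_a^2<\mu_b^2$, the last two contributions can be merged. Rounding conservatively, and with $m_A$ in MeV, the flux-averaged cross section obeys

$$
\bar\sigma_0\ge\frac{\xi\,y_0^2}{18\pi}F_0\ \mathrm{MeV}^{-2},\qquad
F_0=\frac{0.071}{m_A^2(m_A^2+224)}+\frac{1.24}{(m_A^2+212)^2}.\tag{12}
$$

The same argument applies to the isovector weight $\frac23(1+t)$. At fixed $\omega$ the mean value of $X$ is $4H_{13}/H_{02}$. This ratio decreases with $\omega$ and is below $276\ \mathrm{MeV}^2$ at threshold, so the shape of the Gamow–Teller strength is not needed.

The SM flux-averaged cross section is $\bar\sigma_{\rm NC}\simeq4.8\times10^{-43}\ \mathrm{cm}^2=1.23\times10^{-21}\ \mathrm{MeV}^{-2}$, and more than 90% of it is Gamow–Teller [13,22]. The new isovector amplitude alone therefore gives

$$
\bar\sigma_1^{\rm new}\ge0.9\,\bar\sigma_{\rm NC}\frac{y_1^2}{c_W^2}F_1,\qquad
F_1=\frac{2/3}{m_A^2(m_A^2+276)}+\frac{1/3}{(m_A^2+184)^2},\tag{13}
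$$

with $c_W$ in $\mathrm{MeV}^{-2}$.

### B. The SNO neutral-current rate

SNO counts neutrons after they thermalize, so the new events have the same detection efficiency as the SM ones. If the breakup rate is $1+\delta$ times its SM value, SNO infers $\Phi_{\rm NC}=(1+\delta)\Phi_B$, where $\Phi_B$ is the true ⁸B flux. The three-phase result is $\Phi_{\rm NC}=(5.25\pm0.16^{+0.11}_{-0.13})\times10^6\ \mathrm{cm^{-2}s^{-1}}$ [23].

The interaction in Eq. (1) affects neither electron scattering nor propagation in unpolarized matter. We can thus take $\Phi_B$ from Super-Kamiokande [24],

$$
\Phi_B\,[R+(1-R)\bar P_{ee}]=(2.336\pm0.011\pm0.043)\times10^6\ \mathrm{cm^{-2}s^{-1}}.\tag{14}
$$

Here $R=0.155\pm0.005$ is the ratio of the $\nu_\mu e$ and $\nu_ee$ cross sections, and $\bar P_{ee}$ is the mean survival probability. In the adiabatic regime,

$$
P_{ee}=\frac{\cos^4\theta_{13}}{2}\left[1+\frac{\cos2\theta_{12}\,(\cos2\theta_{12}-\beta)}{\sqrt{1-2\beta\cos2\theta_{12}+\beta^2}}\right]+\sin^4\theta_{13},\qquad
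\beta=\frac{2EV\cos^2\theta_{13}}{\Delta m^2_{21}}.\tag{15}
$$

We use the reactor values $\sin^2\theta_{12}=0.3092\pm0.0087$ and $\Delta m_{21}^2=7.50\times10^{-5}\ \mathrm{eV}^2$ [25], with $\sin^2\theta_{13}=0.022$. The mean potential at production is $V=6.81\times10^{-12}$ eV [26]. These give $P_{ee}=0.370$, 0.342, 0.327 and 0.317 at 6, 8, 10 and 12 MeV.

The electron-scattering rate above a threshold is nearly proportional to $\lambda(E)(E-E_{\rm th})$. With this weight the mean of $P_{ee}$ is 0.340 for $E_{\rm th}=3.75$ MeV and 0.328 for $E_{\rm th}=6.75$ MeV, which span the Super-Kamiokande thresholds. Regeneration in the Earth adds about 0.005. We take $\bar P_{ee}=0.34\pm0.01$, including the error on $\theta_{12}$, and obtain $\Phi_B=(5.28\pm0.15)\times10^6\ \mathrm{cm^{-2}s^{-1}}$.

Adding a 3% uncertainty on the SM breakup cross section, we find $\delta=-0.006\pm0.055$. The criterion $\Delta\chi^2=2.71$ gives $\delta<0.085$, which we round to

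$$
\delta<0.10\qquad(90\%\ \mathrm{CL}).\tag{16}
$$

One may instead use the solar-model flux adopted in Ref. [3], $5.46\times10^6\ \mathrm{cm^{-2}s^{-1}}$ with a 12% error [27]. This gives $\delta<0.21$ and weakens the limit on $g_A$ by 20%.

### C. Reach of the xenon data

To compare the two probes in one normalization, we compute the fractional excess $r(T)$ of xenon recoils. The ¹²⁹Xe and ¹³¹Xe spin contents are $(S_p,S_n)=(0.010,0.329)$ and $(-0.009,-0.272)$ [28]. Their abundances are 26.4% and 21.2%, and $Q_W^2\simeq5600$. Equation (3) then gives

$$
r(T)=5.7\times10^{-5}\,K(T)\left[\frac{y_0/G_F}{m_A^2+2m_\mathcal NT}\right]^2,\qquad
K=1+\frac{2E_m^2}{L_m\,(0.421E_m+0.0732L_m)}.\tag{17}
$$

Here $E_m=\sqrt{m_\mathcal NT/2}$, $L_m=E_0-E_m$, and $K$ is the ratio of the flux integrals of $1+x$ and $1-x$. One finds $K=2.3$, 5.4, 13 and 42 at $T=0.3$, 1, 2 and 3 keV. The detector efficiency cancels in $r(T)$.

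The flux extracted in Ref. [3] is $6.1^{+2.8}_{-2.7}$, in units of $10^6\ \mathrm{cm^{-2}s^{-1}}$. The present combination with LZ gives $4.5\pm1.2$ [5]. With the solar-model prior and $\Delta\chi^2=2.71$, these allow $r<1.05$ and $r<0.26$, respectively. We use these rate-only values as the reach of the xenon data.

## IV. Results

### A. Axial-vector mediator

For $y_1=0$ the SM isovector rate is unchanged, so $\bar\sigma_0<0.10\,\bar\sigma_{\rm NC}$. Equation (12) then gives $|y_0|<9.64\times10^{-11}F_0^{-1/2}$. For the universal mediator, with $m_A$ in MeV, this is our main result:

$$
\boxed{\;g_A<1.53\times10^{-5}\left[\frac{0.071}{m_A^2(m_A^2+224)}+\frac{1.24}{(m_A^2+212)^2}\right]^{-1/4}\quad(90\%\ \mathrm{CL}).\;}\tag{18}
$$

The limit tends to $1.15\times10^{-4}\sqrt{m_A}$ at small mass and to $1.43\times10^{-5}\,m_A$ at large mass.

For arbitrary couplings, the new isovector amplitude may interfere destructively with the SM one. Each isospin channel must still satisfy $\bar\sigma_{0,1}<1.10\,\bar\sigma_{\rm NC}$. The triangle inequality for the isovector amplitudes then implies $(\bar\sigma_1^{\rm new})^{1/2}<(1+\sqrt{1.10})\,\bar\sigma_{\rm NC}^{1/2}$. Equations (12) and (13) give

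$$
|y_0|<3.2\times10^{-10}\,F_0^{-1/2},\qquad |y_1|<2.3\times10^{-11}\,F_1^{-1/2}.\tag{19}
$$

These hold for any signs and any ratio of $g_p$ to $g_n$, so SNO has no blind direction.

**Table II.** Limits at 90% CL. The excess $r$ is evaluated on the boundary of Eq. (18), at whichever of $T=1$ and 2 keV favors xenon. The gain is $0.26/r$, and it is four times larger relative to the data of Ref. [3].

| $m_A$ [MeV] | 0.1 | 1 | 6 | 10 | 30 | 80 |
|---|---|---|---|---|---|---|
| $g_A/10^{-4}$, Eq. (18) | 0.36 | 1.1 | 2.1 | 2.5 | 4.7 | 12 |
| $g_A/10^{-4}$, present xenon reach | 4.5 | 4.5 | 4.8 | 5.3 | 8.5 | 19 |
| $r$ at the SNO limit | $1.1\times10^{-5}$ | 0.0010 | 0.0095 | 0.012 | 0.025 | 0.036 |
| Gain in cross section | $2\times10^4$ | 260 | 27 | 22 | 10 | 7 |
| $\lvert y_0\rvert/10^{-8}$, Eq. (19) | 0.18 | 1.7 | 6.1 | 8.3 | 31 | 185 |
| $\lvert y_1\rvert/10^{-8}$, Eq. (19) | 0.0047 | 0.047 | 0.28 | 0.49 | 2.4 | 15 |

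The advantage shown in Table II does not depend on the representative recoil energies or on $\Delta_u+\Delta_d$. Since $F_0\ge1.31/(m_A^2+212)^2$, our limit implies $|y_0|<7.3\,G_F\,(m_A^2+212\ \mathrm{MeV}^2)$. Inserting this in Eq. (17) gives $r<0.13$ for every mass and every $T$ between 0.3 and 3 keV. That is half the excess now allowed by the xenon rate.

The same holds for COHERENT. An axial coupling of strength $c_W$ contributes about $1.3\times10^{-4}$ of the CsI rate [7], so a coupling at our limit contributes about 1% or less.

The condition $y_1=0$ in Eq. (18) matters. An isovector admixture at the percent level, with the destructive sign, weakens the limit appreciably. Equation (19) bounds this loss by a factor 1.8 in $g_A$. Even then, SNO is more sensitive than the data of Ref. [3] at all masses, and than the present xenon data below about 20 MeV. For a purely isovector mediator, the gain over present xenon data is a factor of about 100 or more in cross section.

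These are limits on the product $g_\nu g_q$ from neutrino scattering. Accelerator experiments constrain the contact interaction more strongly [11], so the new limits are mainly of interest below about 100 MeV. If the mediator also couples to electrons, electron scattering dominates [3]. Meson decays [29] and astrophysics can restrict the individual couplings more severely, in a model-dependent way.

### B. Tensor mediator

XENONnT finds $\mu_\nu<6.4\times10^{-12}\mu_B$ from electron recoils below 140 keV [30], where $Q^2=2m_eT<0.15\ \mathrm{MeV}^2$. Throughout that range, the moment in Eq. (9) exceeds its value at $Q^2=0.15\ \mathrm{MeV}^2$. Provided no other source of magnetic moment cancels it, we obtain

$$
g_T<4.9\times10^{-7}\sqrt{(m_T/\mathrm{MeV})^2+0.15}\qquad(90\%\ \mathrm{CL}).\tag{20}
$$

The coherent tensor cross section of Ref. [6], with the central form factors used there, gives $r\simeq0.16\,(G_T/G_F)^2$ at $T=2$ keV. Equation (20) requires $G_T\lesssim0.02\,G_F$, so this excess is below $10^{-4}$. The limit thus improves on xenon CEνNS by three orders of magnitude or more in cross section. The mechanism is that of Ref. [19], and only its application to the universal light mediator is added here.

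## V. Conclusions and outlook

An axial-vector mediator with universal quark couplings dissociates the deuteron through a spin-dipole transition. We have derived a closed-form lower bound on the rate and confronted it with SNO. The resulting limit, Eq. (18), is stronger than the CEνNS limits at all masses, including the reach of the latest xenon data. In the coupling, the gain over those data is a factor of about 2 at 10 MeV, 4 at 1 MeV and 12 at 0.1 MeV. Equation (19) extends the result to arbitrary proton and neutron couplings, and Eq. (20) tightens the tensor limit.

We have not improved the scalar and vector limits of Refs. [3,5], for which coherence favors xenon, nor the determination of the weak mixing angle. For the axial-vector case, a calculation with realistic wave functions could restore the rank-0 multipole that we discarded. That would strengthen the limit further at low mass.

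## References

1. XENON Collaboration, Phys. Rev. Lett. 133, 191002 (2024); PandaX Collaboration, Phys. Rev. Lett. 133, 191001 (2024).
2. LZ Collaboration, arXiv:2512.08065.
3. V. De Romeri, D. K. Papoulias and C. A. Ternes, arXiv:2411.11749.
4. P. Blanco-Mas et al., arXiv:2411.14206.
5. V. De Romeri, D. K. Papoulias, F. Pompa, G. Sanchez Garcia and C. A. Ternes, arXiv:2603.00554.
6. J. Liao, J. Tang and B.-L. Zhang, arXiv:2502.10702.
7. D. Aristizabal Sierra et al., arXiv:2603.05281.
8. S. Davidson et al., JHEP 03 (2003) 011; F. J. Escrihuela et al., arXiv:0907.2630; P. Coloma et al., arXiv:2305.07698.
9. A. Bhusal, N. Houston and T. Li, arXiv:2004.02733.
10. A. Clarke and M. Pospelov, arXiv:2602.15960.
11. S. Abbaslu et al., arXiv:2312.12420; Y. Farzan and S. Abbaslu, arXiv:2601.18888.
12. M. Pospelov, Phys. Rev. D 84, 085008 (2011).
13. S. Nakamura et al., arXiv:nucl-th/0009012; M. Butler, J.-W. Chen and X. Kong, arXiv:nucl-th/0008032.
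14. HERMES Collaboration, Phys. Rev. D 75, 012007 (2007).
15. M. Hoferichter, J. Menéndez and A. Schwenk, Phys. Rev. D 102, 074018 (2020).
16. H. Bethe and R. Peierls, Proc. R. Soc. A 148, 146 (1935); J.-W. Chen and M. J. Savage, Phys. Rev. C 60, 065205 (1999).
17. S. L. Adler, Phys. Rev. 135, B963 (1964).
18. V. G. J. Stoks et al., Phys. Rev. C 48, 792 (1993).
19. F.-Z. Chen, M.-D. Zheng and H.-H. Zhang, arXiv:2206.13122, following W. Dekens et al., JHEP 01 (2019) 088.
20. G. S. Bali et al., arXiv:1209.6015 and arXiv:2004.08778.
21. J. N. Bahcall and B. R. Holstein, Phys. Rev. C 33, 2121 (1986).
22. J. N. Bahcall and E. Lisi, Phys. Rev. D 54, 5417 (1996).
23. SNO Collaboration, Phys. Rev. C 88, 025501 (2013).
24. Super-Kamiokande Collaboration, Phys. Rev. D 109, 092001 (2024).
25. JUNO Collaboration, arXiv:2511.14593.
26. P. C. de Holanda, W. Liao and A. Yu. Smirnov, Nucl. Phys. B 702, 307 (2004).
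27. N. Vinyoles et al., Astrophys. J. 835, 202 (2017).
28. P. Klos, J. Menéndez, D. Gazit and A. Schwenk, Phys. Rev. D 88, 083516 (2013).
29. J. A. Dror, R. Lasenby and M. Pospelov, Phys. Rev. D 96, 075036 (2017).
30. XENON Collaboration, Phys. Rev. Lett. 129, 161805 (2022).
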